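\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[fleqn]{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{\bf Matrix KP: curved solitons and the Yang-Baxter map as a jump condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the tropical limit of the pure line solitons of the matrix Kadomtsev-Petviashvili (KP) equation,
the polarizations are known to be related by a Yang-Baxter map. We prove that this holds for every family of
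solutions that concentrates, on large scales, on crossing soliton walls. No solution formula is assumed.
The walls may be curved, the polarizations may vary and have any rank, and the background need not be constant.
The Yang-Baxter map arises as the Rankine-Hugoniot condition of the conservation laws at a crossing.
The same laws give transport equations for the polarization between crossings. Conversely, we construct exact
solutions with any number of curved solitons, depending on arbitrary smooth functions. For rank one solitons
entering an undisturbed medium, this yields all tropical limits near a non-characteristic crossing.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A soliton of a matrix KP-II equation carries a projection matrix, its polarization. Seen from far away, the
soliton is a thin wall in space-time, and the polarization changes where this wall crosses another one.
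The passage to this picture is called the tropical limit.

We study the $m\times n$ matrix potential KP equation
\begin{equation}
 4\phi_{xt}-\phi_{xxxx}-3\phi_{yy}-6(\phi_xK\phi_x)_x+6(\phi_xK\phi_y-\phi_yK\phi_x)=0\,,
 \label{pKP}
\end{equation}
with a constant $n\times m$ matrix $K$. The KP variable is $u=2\phi_x$.
Dimakis and M\"uller-Hoissen \cite{DMH19} determined the tropical limit of its ``pure'' line solitons, which form
finite-dimensional families generated by a binary Darboux transformation. There the walls are flat, $\phi$ is constant
between them, and the polarizations are piecewise constant and of rank one. At a crossing they are related by a
Yang-Baxter map, which extends the one known for the matrix Korteweg-de Vries (KdV) equation \cite{Vese03,GV04}.
The same map was found for a family of resonant solitons in \cite{DMH18}, and its Lax representation and its
companion maps were studied in \cite{DMH20}. These results, like all derivations of Yang-Baxter maps from soliton
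collisions that we know of (see, e.g., \cite{Tsuc04,CZ14,HLS26}), rest on explicit solutions or on inverse scattering.

Here we drop the restriction to a special class of solutions. We take any family of solutions of (\ref{pKP}) which, on a large
scale, is smooth away from finitely many crossing walls and looks like a localized plane wave near each of them.
We prove that the Yang-Baxter map, taken with the local values of the spectral parameters, holds at every crossing
(Theorem~\ref{thm:crossing}). Between crossings the polarization is in general no longer constant. Its image and its kernel
are transported along two different families of characteristics (Theorem~\ref{thm:wall}). We then show that such limits
exist with arbitrary functions as data (Theorem~\ref{thm:existence}), and that the above laws determine them
(Theorems~\ref{thm:unique} and~\ref{thm:class}). The Yang-Baxter description in \cite{DMH19} is the case of constant data.

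Several ingredients have a history. Jump conditions for narrow solitons go back to Maslov and Omel'yanov \cite{MO81}.
For the scalar KP equation, the modulation equations of a line soliton are known, and so are jump conditions at
vertices, see \cite{RMBH21,RHB22,WH26}. In that case a crossing is trivial \cite{WH26}, since there is no polarization.
Curved scalar KP solitons were constructed in \cite{AKK94}. The equation that we meet between the walls is the
dispersionless limit of (\ref{pKP}) found in \cite{DMH08}. Finally, the idea that a nonlocal conserved charge
constrains two-body scattering is due to L\"uscher \cite{Lues78}, who used it in a quantum sigma model.

Section~\ref{sec:trop} defines the tropical limit of a family of solutions, and Section~\ref{sec:cons} takes this
limit in three conservation laws. The consequences at a crossing and along a wall are drawn in
Sections~\ref{sec:crossing} and~\ref{sec:wall}. Section~\ref{sec:exact} constructs exact solutions with curved
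solitons. In Section~\ref{sec:recon} we recover the limit from data on a crossing line.
Section~\ref{sec:concl} comments on the scope of the results.

\section{Tropical limit of a family of solutions}
\label{sec:trop}
The linear map
\[
 \iota(A)=\begin{pmatrix}AK&A\\0&0\end{pmatrix}
\]
preserves the rank and satisfies $\iota(AKB)=\iota(A)\iota(B)$ and $\tr\iota(A)=\tr(KA)$. Hence it suffices to treat
square matrices with the ordinary product. We do so, and restore $K$ only in (\ref{YB}). Matrix entries may be real or complex.
We write $z=(x,y,t)$.

If $\phi$ solves (\ref{pKP}), then $\phi(z/\ep)$ solves
\begin{equation}
 4\phi_{xt}-3\phi_{yy}+6[\phi_x,\phi_y]=(6\ep\,\phi_x^2+\ep^2\phi_{xxx})_x\,, \label{KPeps}
\end{equation}
and conversely. Consider a plane wave $\phi=\mathrm{const}+f(\nu\cdot z/\ep)$, with $\nu=(1,a,b)$ real.
If $v=f'$ decays exponentially at both ends, (\ref{KPeps}) becomes
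\begin{equation}
 v''=(4b-3a^2)\,v-6v^2\,. \label{ode}
\end{equation}
A nonzero solution of (\ref{ode}) with this decay will be called a \emph{profile with direction} $\nu$.
We normalize $f$ by $f(-\infty)=0$. The following lemma identifies the profiles with the familiar matrix solitons of
arbitrary rank (cf.\ \cite{GV04}).

\begin{lemma}
\label{lem:profile}
If $v$ is a profile, then $4b-3a^2=\kappa^2$ with $\kappa>0$, and $f'=\kappa f-f^2$. In particular, $f$ commutes with $f'$.
Moreover,
\[
 J:=f(\infty)=\kappa X\,,\qquad X^2=X\neq0\,,\qquad \int v^2\,ds=\tfrac16\kappa^2J\,.
\]
\end{lemma}
\begin{proof}
Put $c=4b-3a^2$. We use standard facts about a linear system $w''=cw+A(s)w$, with $A$ decaying exponentially as
$s\to-\infty$. If $c\le0$, only the zero solution tends to $0$ there. If $c=\kappa^2$, $\kappa>0$, the solutions tending to $0$
have the form $e^{\kappa s}(w_0+o(1))$, and $w_0$ determines $w$.

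Taking $A=-6v$, we find $c=\kappa^2$ and $v=\kappa^2e^{\kappa s}(M+o(1))$ with a constant matrix $M$. For $s\ll0$, let
$\tilde f=\kappa Me^{\kappa s}(1+Me^{\kappa s})^{-1}$. Then $\tilde f'=\kappa\tilde f-\tilde f^2$, and two differentiations show that
$\tilde f'$ solves (\ref{ode}). The difference $v-\tilde f'$ solves a linear system of the above type and is $o(e^{\kappa s})$, so it vanishes.
Thus $f'=\kappa f-f^2$ for $s\ll0$, and for all $s$ by analyticity. Letting $s\to\infty$ gives $J^2=\kappa J$.
We have $J\ne0$ because $0$ is a repelling equilibrium of the equation for $f$. The last formula is the integral of (\ref{ode}).
\end{proof}

We call $X$ the \emph{polarization}, and $p=(a+\kappa)/2$ and $q=(a-\kappa)/2$ the \emph{spectral parameters}. Thus
\[
 \kappa=p-q\,,\qquad \nu=(1,\;p+q,\;p^2+pq+q^2)\,.
\]

Let $B=[x_-,x_+]\times\mathcal D$, with $\mathcal D$ an open subset of the $yt$-plane. A \emph{wall} is the graph
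$W_i=\{x=h_i(y,t)\}$ of a smooth function $h_i:\mathcal D\to(x_-,x_+)$. Its direction is
$\nu_i=(1,a_i,b_i)=\nabla(x-h_i)$. In view of Lemma~\ref{lem:profile} we require $4b_i>3a_i^2$, so that $\kappa_i,p_i,q_i$ are smooth
functions on $W_i$. Let $W_1,\dots,W_N$ be walls that meet pairwise transversally, and let $\Gamma$ be their union.
For $I\subset\{1,\dots,N\}$, the \emph{face} $U_I$ is the set where $x>h_i$ for $i\in I$ and $x<h_i$ for $i\notin I$.
Let $\Phi$ be a function on $B\setminus\Gamma$ that agrees on each face $U_I$ with a smooth function $\Phi_I$ on $B$.
Derivatives of $\Phi$ are always taken inside the faces.

\begin{definition}
\label{def:trop}
Smooth solutions $\phi^\ep$ of (\ref{KPeps}) on $B$ have the \emph{tropical limit} $\Phi$, as $\ep\to0$, if the following holds.
\begin{itemize}
\item[(T1)] $\phi^\ep\to\Phi$, $\nabla\phi^\ep\to\nabla\Phi$, $\ep\phi^\ep_{xx}\to0$ and $\ep^2\phi^\ep_{xxx}\to0$,
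uniformly on compact subsets of $B\setminus\Gamma$.
\item[(T2)] $|\phi^\ep|$, $\ep|\nabla\phi^\ep|$ and $\int_{x_-}^{x_+}|\nabla\phi^\ep|\,dx$ are uniformly bounded.
\item[(T3)] For each $(y,t)$ at which the $h_i$ are distinct, there are numbers $x_i^\ep\to h_i(y,t)$ and profiles $v_i$
with directions $\nu_i(y,t)$, such that
\[
 R^\ep:=\nabla\phi^\ep-\nabla\Phi-\sum_i\frac{\nu_i}{\ep}\,v_i\Big(\frac{x-x_i^\ep}{\ep}\Big)
 \qquad\mbox{satisfies}\qquad \int_{x_-}^{x_+}|R^\ep|\,dx\to0\,.
\]
\end{itemize}
\end{definition}

The definition passes to smaller boxes whose ends $x=x_\pm$ avoid $\Gamma$. We write $\Phi^-$ and $\Phi^+$ for the values of $\Phi$ on the
left and right side of a wall, and $\jump{\Phi}=\Phi^+-\Phi^-$. Integrating (T3) across $W_i$ gives $\jump{\Phi}=J_i=\kappa_iX_i$.
So the polarization is the normalized jump of the potential, as in \cite{DMH19}. It is smooth on each piece of a wall,
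up to the crossing lines.

\begin{remark}
Nothing is assumed about the way in which polarizations at different points are related, and only the bounds (T2) are imposed where
walls meet. The usual phase shifts are of order $\ep$ and are absorbed in $x_i^\ep$.
A non-constant $\Phi_I$ corresponds, in the original variables, to a field $u$ of order $\ep$ spread over distances of order $1/\ep$.
\hfill$\square$
\end{remark}

\section{Conservation laws in the tropical limit}
\label{sec:cons}
Every solution of (\ref{KPeps}) satisfies three conservation laws $\rho_t+j_y+F_x=0$, with
\begin{align*}
 \mbox{(I)}\quad&\rho=0\,,\qquad j=-3\phi_y-6\phi\phi_x\,,\qquad F=4\phi_t+6\phi\phi_y-6\ep\phi_x^2-\ep^2\phi_{xxx}\,,\\
 \mbox{(II)}\quad&\rho=2[\phi,\phi_x]\,,\qquad j=-3[\phi,\phi_y]-2[\phi,[\phi,\phi_x]]\,,\\
 &F=2[\phi,\phi_t]+2[\phi,[\phi,\phi_y]]-[\phi,6\ep\phi_x^2+\ep^2\phi_{xxx}]+\ep^2[\phi_x,\phi_{xx}]\,,\\
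 \mbox{(III)}\quad&\rho=2\ep\tr\phi_x^2\,,\qquad j=-3\ep\tr(\phi_x\phi_y)\,,\\
 &F=\ep\tr\big(\tfrac32\phi_y^2-4\ep\phi_x^3-\ep^2\phi_x\phi_{xxx}+\tfrac12\ep^2\phi_{xx}^2\big)\,.
\end{align*}
Law (I) is the equation itself. Law (II) is its commutator with $\phi$, rewritten with the help of
$3[\phi,[\phi_x,\phi_y]]=[\phi,[\phi,\phi_y]]_x-[\phi,[\phi,\phi_x]]_y$, which follows from the Jacobi identity.
Its dispersionless version appears in \cite{DMH08}. Law (III) is the trace of $\ep\phi_x$ times the equation.
Let $\rho_0,j_0,F_0$ be the expressions obtained by setting $\ep=0$ and $\phi=\Phi$.

\begin{lemma}
\label{lem:cons}
Let $\Phi$ be a tropical limit. In every face,
\begin{equation}
 4\Phi_{xt}-3\Phi_{yy}+6[\Phi_x,\Phi_y]=0\,. \label{pdCM}
\end{equation}
For each of the three laws we have, in the sense of distributions on $\mathcal D$,
\begin{equation}
 \partial_t\Big(\int\rho_0\,dx+\sum_i\bar\rho_i\Big)+\partial_y\Big(\int j_0\,dx+\sum_i\bar j_i\Big)
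 +F_0\Big|_{x_-}^{x_+}=0\,, \label{balance}
\end{equation}
where the contribution of a wall is
\begin{align*}
 \mathrm{(I)}\quad&\bar\rho=0\,,&&\bar j=-6(p+\Phi^-)J\,,\\
 \mathrm{(II)}\quad&\bar\rho=2[\Phi^-,J]\,,&&\bar j=-3a[\Phi^-,J]-2[\Phi^-,[\Phi^-,J]]-[J,[\Phi^-,J]]\,,\\
 \mathrm{(III)}\quad&\bar\rho=\tfrac13\kappa^3\tr X\,,&&\bar j=-\tfrac12a\kappa^3\tr X\,.
\end{align*}
\end{lemma}
\begin{proof}
Inside a face, (T1) lets us pass to the limit in (I) in the sense of distributions. This gives (\ref{pdCM}).

Fix $(y,t)$ as in (T3). Integration in $x$ shows that, uniformly in $x$,
\[
 \phi^\ep(x)=\Phi(x_-)+\int_{x_-}^x\Phi_x\,dx'+\sum_if_i\Big(\frac{x-x_i^\ep}{\ep}\Big)+o(1)\,.
\]
Let $P(\cdot,\cdot)$ be polynomial in its first argument and linear in the second. We insert the last formula and (T3), and
substitute $s=(x-x_i^\ep)/\ep$ in the term containing $v_i$. This yields, componentwise,
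\[
 \int P(\phi^\ep,\nabla\phi^\ep)\,dx\;\to\;\int P(\Phi,\nabla\Phi)\,dx+\sum_i\nu_i\int P(\Phi^-+f_i,f_i')\,ds\,.
\]
Since $f$ and $f'$ commute, we have $\int ff'\,ds=\frac12J^2=\frac12\kappa J$ and, for constant $A$,
$\int[f,[A,f']]\,ds=\frac12[J,[A,J]]$. With $a+\kappa=2p$, this gives the stated values for (I) and (II).
By (T2), $\ep R^\ep$ is bounded, so that $\ep\int|R^\ep|^2dx\to0$. Hence
$\ep\int\phi^\ep_x\,\nabla\phi^\ep\,dx\to\sum_i\nu_i\int v_i^2\,ds$, and Lemma~\ref{lem:profile} gives the values for (III).

These limits hold for almost all $(y,t)$, and the integrals are uniformly bounded by (T2). So they also hold in the sense of
distributions. Now integrate the conservation law over $[x_-,x_+]$ and use (T1) at $x=x_\pm$.
\end{proof}

Equation (\ref{pdCM}) is the pseudodual chiral model in $2+1$ dimensions \cite{DMH08}. It implies that
$(\rho_0,j_0,F_0)$ satisfies the respective conservation law in each face.

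\section{Crossings and the Yang-Baxter map}
\label{sec:crossing}
Consider a point at which exactly two walls $W_1,W_2$ meet. After shrinking $B$ we have $N=2$, with four faces
$U_\emptyset,U_1,U_2,U_{12}$. Let $X_i$ be the polarization on the half of $W_i$ that borders $U_\emptyset$, and $X_i'$ that on the half
that borders $U_{12}$. Thus a line in $x$-direction meets first $X_1$ and then $X_2'$ if $h_1<h_2$, and first $X_2$ and then $X_1'$
if $h_2<h_1$. We introduce
\[
 L_i(\lambda;X)=\lambda-p_i+\kappa_iX\,.
\]
For a projection $X$, this equals $\kappa_iX$ at $\lambda=p_i$ and $-\kappa_i(1-X)$ at $\lambda=q_i$. For other $\lambda$ it has the
inverse $(\lambda-q_i-\kappa_iX)/((\lambda-p_i)(\lambda-q_i))$.

\begin{theorem}
\label{thm:crossing}
For every tropical limit, and at every point where exactly two walls meet,
\begin{equation}
 L_1(\lambda;X_1)\,L_2(\lambda;X_2')=L_2(\lambda;X_2)\,L_1(\lambda;X_1')\qquad\mbox{for all }\lambda\,. \label{Lax}
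\end{equation}
Suppose that $p_1,q_1,p_2,q_2$ are distinct at this point. Then, for $\{i,j\}=\{1,2\}$,
\begin{equation}
 \im X_i=L_j(p_i;X_j)\,\im X_i'\,,\qquad \ker X_i=L_j(q_i;X_j)\,\ker X_i'\,. \label{imker}
\end{equation}
The pair $(X_1^\inc,X_2^\inc):=(X_1',X_2)$ determines $(X_1^\out,X_2^\out):=(X_1,X_2')$ through a Yang-Baxter map.
For polarizations of rank one, and with $K$ restored, it is the map of \cite{DMH19},
\begin{equation}
\begin{aligned}
 X_1^\out&=\alpha_\inc^{-1}\Big(1_m+\frac{\kappa_2}{p_1-p_2}X_2^\inc K\Big)X_1^\inc\Big(1_n-\frac{\kappa_2}{q_1-q_2}KX_2^\inc\Big)\,,\\
 X_2^\out&=\alpha_\inc^{-1}\Big(1_m+\frac{\kappa_1}{q_1-q_2}X_1^\inc K\Big)X_2^\inc\Big(1_n-\frac{\kappa_1}{p_1-p_2}KX_1^\inc\Big)\,,\\
 \alpha_\inc&=1-\frac{\kappa_1\kappa_2}{(p_1-p_2)(q_1-q_2)}\tr(KX_1^\inc KX_2^\inc)\,.
\end{aligned}
\label{YB}
\end{equation}
\end{theorem}
\begin{proof}
Put $J_i=\kappa_iX_i$ and $J_i'=\kappa_iX_i'$. Computing $\Phi_{12}-\Phi_\emptyset$ on the crossing line in two ways gives
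\begin{equation}
 J_1+J_2'=J_2+J_1'\,. \label{sum1}
\end{equation}
The two brackets in (\ref{balance}) are smooth on either side of the curve $h_1=h_2$ in $\mathcal D$, up to this curve.
The integrals in them are continuous across it, and the last term of (\ref{balance}) is smooth. The curve has the normal $(a_1-a_2,b_1-b_2)$.
Hence the Rankine-Hugoniot condition says that
\[
 (b_1-b_2)(\bar\rho_1+\bar\rho_2)+(a_1-a_2)(\bar j_1+\bar j_2)
\]
has the same value on both sides of the curve.

Let $a_1\ne a_2$. For law (I), the sum $-(\bar j_1+\bar j_2)/6$ equals $(p_1+\Phi_\emptyset)J_1+(p_2+\Phi_\emptyset+J_1)J_2'$ on the side
$h_1<h_2$. On the other side the indices are exchanged. The terms with $\Phi_\emptyset$ cancel by (\ref{sum1}), and we obtain
\begin{equation}
 p_1J_1+p_2J_2'+J_1J_2'=p_2J_2+p_1J_1'+J_2J_1'\,. \label{sum2}
\end{equation}
Let $a_1=a_2=a$ at the point considered. Then $b_1\ne b_2$ by transversality, and law (II) gives
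$[J_1,J_2']=[J_2,J_1']$ in the same way. To this we add the square of (\ref{sum1}), and $a$ times (\ref{sum1}). Since
$J_i^2=\kappa_iJ_i$, $J_i'^2=\kappa_iJ_i'$ and $a+\kappa_i=2p_i$, the result is twice (\ref{sum2}).

The coefficient of $\lambda$ in (\ref{Lax}) is (\ref{sum1}). The constant term is (\ref{sum2}) minus $(p_1+p_2)$ times (\ref{sum1}).
This proves (\ref{Lax}).

Now let the four parameters be distinct. Comparing the images of both sides of (\ref{Lax}) at $\lambda=p_i$ and $\lambda=q_i$ gives
(\ref{imker}). So $(X_1',X_2)$ determines $X_1$, and then $X_2'$ by (\ref{sum1}). By the same comparison, any product of such matrices with
distinct parameters determines its leftmost factor, hence all of its factors. The two ways of reversing the order in a triple product
therefore agree wherever they are defined. This is the Yang-Baxter equation, by the usual argument \cite{GV04,DMH20}.

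For rank one, (\ref{imker}) says that $X_1$ is a multiple of $L_2(p_1;X_2)\,X_1'\,L_2(q_1;X_2)^{-1}$. Comparing kernels in (\ref{Lax}) at
$\lambda=p_2,q_2$ shows that $X_2'$ is a multiple of $L_1(q_2;X_1')^{-1}X_2\,L_1(p_2;X_1')$. The multiples are fixed by
$\tr X_1=\tr X_2'=1$, and this gives (\ref{YB}).
\end{proof}

For rank one, (\ref{imker}) can also be solved for $X_1'$,
\begin{equation}
 \alpha\,X_1'=\Big(1-\frac{\kappa_2X_2}{p_1-q_2}\Big)X_1\Big(1+\frac{\kappa_2X_2}{q_1-p_2}\Big)\,,\qquad
 \alpha=1+\frac{\kappa_1\kappa_2\,\tr(X_1X_2)}{(p_1-q_2)(q_1-p_2)}\,. \label{alpha}
\end{equation}
The right hand side of the first equation is a nonzero multiple of $X_1'$ and has trace $\alpha$. Hence $\alpha\neq0$ at any such crossing.

\begin{remark}
The proof uses neither a Lax pair of (\ref{pKP}) nor a Darboux transformation. The Lax matrix appears only as a way of
writing (\ref{sum1}) and (\ref{sum2}). The product $J_1J_2'$ comes from $\int\phi\phi_x\,dx$, which in terms of $u$ is an ordered double
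integral, a charge of the kind used in \cite{Lues78}. If $a_1\ne a_2$, one can also obtain (\ref{sum2}) by integrating (I), at fixed $t$, over a small
rectangle around the crossing point. Then only the behavior of $\phi^\ep$ on the boundary of the rectangle enters.
\hfill$\square$
\end{remark}

\begin{remark}
The case $a_1=a_2$ contains the matrix KdV equation, where $a_i=0$ and $q_i=-p_i$. Thus the map of \cite{Vese03,GV04} is forced by the
conservation laws as well. For $n=1$, (\ref{YB}) is the $R$-matrix of \cite{DMH19}, whose entries now vary along the crossing line.
\hfill$\square$
\end{remark}

\section{Polarizations along a wall}
\label{sec:wall}
On a wall we use $y,t$ as coordinates. The corresponding tangential derivatives are $\delta_y=\partial_y-a\partial_x$ and
$\delta_t=\partial_t-b\partial_x$. Let
\begin{align*}
 V_p&=\delta_t-(2p+q)\,\delta_y\,,&A_p&=\tfrac32\Phi^-_y-(p+2q)\,\Phi^-_x\,,\\
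 V_q&=\delta_t-(p+2q)\,\delta_y\,,&A_q&=\tfrac32\Phi^-_y-(2p+q)\,\Phi^-_x\,.
\end{align*}

\begin{theorem}
\label{thm:wall}
For every tropical limit, the following holds on each wall, away from the crossing lines:
\begin{gather}
 V_p\,p=0\,,\qquad V_q\,q=0\,, \label{pq}\\
 (1-X)(V_pX-A_p)X=0\,,\qquad X(V_qX+A_q)(1-X)=0\,, \label{transport}\\
 \kappa^2\jump{\Phi_x}=6\,\delta_y(pJ)+3a\,\delta_yJ-4\,\delta_tJ-6J\,\delta_yJ+6[\delta_y\Phi^-,J]\,. \label{shelf}
\end{gather}
\end{theorem}
\begin{proof}
We may assume $N=1$. In (\ref{balance}) we split the integrals at $x=h$, differentiate, and use the conservation law in the two faces.
This leaves
\begin{equation}
 \delta_t\bar\rho+\delta_y\bar j+\jump{F_0+aj_0+b\rho_0}=0\,. \label{RHwall}
\end{equation}

For law (III) the jump term is absent, and $\tr X$ is a locally constant positive integer. We get
$2\delta_t\kappa=\kappa\,\delta_ya+3a\,\delta_y\kappa$. Since $a=-h_y$ and $b=-h_t$, we also have $\delta_ta=\delta_yb$, which reads
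$2\delta_ta=\kappa\,\delta_y\kappa+3a\,\delta_ya$. The sum and the difference of these two equations are (\ref{pq}).

Adding a constant matrix to $\phi^\ep$ preserves (\ref{KPeps}), Definition~\ref{def:trop} and the claims. So we may assume that $\Phi^-=0$, hence
$\Phi^+=J$, at the point considered. Put $G=\delta_y\Phi^-$. For law (I), at this point $\delta_y\bar j=-6\delta_y(pJ)-6GJ$, and
\[
 F_0+aj_0=4\delta_t\Phi-3a\,\delta_y\Phi+\kappa^2\Phi_x+6\Phi\,\delta_y\Phi\,.
\]
The jump of the last expression is $4\delta_tJ-3a\,\delta_yJ+\kappa^2\jump{\Phi_x}+6J(G+\delta_yJ)$. Now (\ref{RHwall}) is (\ref{shelf}).

For law (II), at the same point $\delta_t\bar\rho=2[\delta_t\Phi^-,J]$ and $\delta_y\bar j=-3a[G,J]-[J,[G,J]]$. Furthermore,
\[
 F_0+aj_0+b\rho_0=[\Phi,\,2\delta_t\Phi-3a\,\delta_y\Phi+\kappa^2\Phi_x]+2[\Phi,[\Phi,\delta_y\Phi]]\,,
\]
which vanishes on the left side of the wall. In (\ref{RHwall}) the terms with $\delta_t\Phi^-$ and with $aG$ cancel, and what remains is
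\[
 \big[J,\;2\delta_tJ-3a\,\delta_yJ+\kappa^2\Phi_x^++[J,3G+2\delta_yJ]\,\big]=0\,.
\]
Eliminating $\Phi_x^+$ by (\ref{shelf}), we find that $X$ commutes with
\[
 Y=\kappa^2\Phi_x^-+6\delta_y(pJ)-2\delta_tJ-6J\,\delta_yJ+[J,2\delta_yJ-3G]\,.
\]
So the two off-diagonal blocks of $Y$ vanish. With $J=\kappa X$, they are
\begin{align*}
 (1-X)YX&=-2\kappa\,(1-X)\big(\delta_tX-(3p-\kappa)\delta_yX-\tfrac12(\kappa\Phi_x^-+3G)\big)X\,,\\
 XY(1-X)&=-2\kappa\,X\big(\delta_tX-(3p-2\kappa)\delta_yX-\tfrac12(\kappa\Phi_x^--3G)\big)(1-X)\,.
\end{align*}
Inserting $G=\Phi_y^--a\Phi_x^-$ gives (\ref{transport}).
\end{proof}

Equations (\ref{pq}) are the scalar modulation equations \cite{RMBH21,WH26}, which thus do not feel the polarization.
Equations (\ref{transport}) say that $\im X$ is carried along the integral curves of $V_p$ by the linear equation $V_p\xi=A_p\xi$,
and that $\ker X$ is carried along those of $V_q$ by $V_q\zeta=A_q\zeta$.

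\begin{remark}
Equation (\ref{pdCM}) is the commutativity condition of $\partial_y-2\lambda\partial_x-2\Phi_x$ and
$\partial_t-\frac32\lambda\partial_y-\frac32\Phi_y$. For $\lambda=p$, the combination of these operators that is tangent to the wall is
$V_p-A_p$, and likewise for $q$. So a wall carries the data of a B\"acklund transformation of (\ref{pdCM}), and (\ref{Lax}) has the form of the
permutability relation for such transformations (cf.\ Section~3.3 of \cite{DMH08}).
\hfill$\square$
\end{remark}

\section{Exact solutions with curved solitons}
\label{sec:exact}
Let $\vartheta(\lambda;z)=\lambda x+\lambda^2y+\lambda^3t$ and $\ell(\lambda)=(1,2\lambda,3\lambda^2)$.
A smooth real function $S$ will be called a \emph{phase} if
\[
 \nabla S=(p,p^2,p^3)\,,\qquad p:=S_x\,.
\]
A smooth function $\xi$ is \emph{adapted} to $S$ if $\nabla\xi=\ell(p)\,\xi_x$. The function $p$ itself is adapted. Hence $p$ is constant on the
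plane through a point $z'$ with normal $\ell(p(z'))$, and in a small ball we have
\begin{equation}
 \ell(p(z'))\cdot(z-z')=0\quad\Longrightarrow\quad\xi(z)=\xi(z')\,,\quad S(z)=S(z')+\vartheta(p(z');z-z')\,. \label{planes}
\end{equation}
Phases and adapted functions depend on arbitrary functions of one variable, see (\ref{Sformula}) below.

\begin{lemma}
\label{lem:WKB}
Let $S$ be a phase near $z_0$, and $\xi$ an adapted vector function. On a neighborhood of $z_0$ independent of $\ep$, there are
exact solutions $\theta^\ep$ of
\begin{equation}
 \theta_y=\ep\,\theta_{xx}\,,\qquad\theta_t=\ep^2\theta_{xxx} \label{heat}
\end{equation}
such that $e^{-S/\ep}\theta^\ep\to r\,\xi$ in $C^\infty$, with a positive function $r$. They are real if $\xi$ is real.
\end{lemma}
\begin{proof}
For $y>0$, the function $E(z)=\int_{\mathbb R}e^{\vartheta(\mathrm i\omega;z)/\ep}d\omega$ solves (\ref{heat}). If also $y^2>3xt$, put
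\begin{equation}
 \beta=\sqrt{y^2-3xt}\,,\qquad k=-\frac{x}{y+\beta}\,,\qquad g(z)=\vartheta(k;z)\,. \label{g}
\end{equation}
Then $\ell(k)\cdot z=0$ and $y+3kt=\beta$. It follows that $g$ is a phase, with $g_x=k$ and $g_{xx}=-1/(2\beta)$.
We have $\mathrm{Re}\,\vartheta(c+\mathrm i\omega;z)=\vartheta(c;z)-\omega^2(y+3ct)$, and $y+3ct>0$ for $c$ between $0$ and $k$.
So we may shift the contour to $k+\mathrm i\mathbb R$, which gives
\[
 E=\sqrt\ep\;e^{g/\ep}\int_{\mathbb R}e^{-\beta\omega^2-\mathrm i\sqrt\ep\,t\,\omega^3}d\omega\,.
\]
The last integral is real and tends to $\sqrt{\pi/\beta}$ in $C^\infty$.

Let $z_0=0$, and write $z'=(x',-d,0)$ with $|x'|\le R$. We fix a small $R$, and then $d>0$ so small that $2d|p_x|<1$ and $4d|p|<R$ at all these
points. Let $\zeta$ be a smooth real function with support in $(-R,R)$, equal to $1$ on $[-R/2,R/2]$. Then
\[
 \theta^\ep(z)=\frac1\ep\int\zeta(x')\,\xi(z')\,e^{S(z')/\ep}\,E(z-z')\,dx'
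\]
solves (\ref{heat}) near $0$. The exponent of the integrand is $\psi/\ep$, with $\psi=S(z')+g(z-z')$. At $z=0$ we have
$\partial_{x'}\psi=p(z')-x'/(2d)$. So $\psi$ is strictly concave in $x'$, with a nondegenerate maximum in $(-R/2,R/2)$, and this persists for $z$ near $0$.
At the maximum, $k(z-z')=p(z')$, hence $\ell(p(z'))\cdot(z-z')=0$. By (\ref{planes}), $\psi=S(z)$ and $\xi(z')=\xi(z)$ there.
We change the variable of integration, smoothly in $z$, such that $\psi=S(z)-s^2$, and rescale $s$ by $\sqrt\ep$.
This gives the asserted limit with all derivatives.
\end{proof}

Now let $S_i,T_i$, $i=1,\dots,N$, be phases near $z_0$, with $p_i=\partial_xS_i$ and $q_i=\partial_xT_i$. Let $\xi_i$ be a column vector adapted to
$S_i$, and $\eta_i$ a row vector adapted to $T_i$. Put
\[
 C_{ij}=\frac{\eta_i\,\xi_j}{p_j-q_i}\,.
\]
We write $C_I$ for the principal submatrix with indices in $I$, and $\xi_I$ and $\eta_I$ for the matrices with columns $\xi_i$, respectively rows $\eta_i$,
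$i\in I$.

\begin{theorem}
\label{thm:existence}
Suppose that at $z_0$ we have $S_i=T_i$, $p_i>q_i$ and $p_j\neq q_i$ for all $i,j$, that the pairs $(p_i,q_i)$ are distinct, and that
$\mathrm{Re}\det C_I>0$ for all nonempty $I$. Then there are exact solutions of (\ref{KPeps}), on a box around $z_0$, with the tropical limit
\begin{equation}
 W_i=\{S_i=T_i\}\,,\qquad\Phi_\emptyset=0\,,\qquad\Phi_I=\xi_I\,C_I^{-1}\eta_I\,. \label{PhiI}
\end{equation}
All polarizations have rank one. The solutions are real if the $\xi_i$ and $\eta_i$ are real.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:WKB} provides solutions $\theta_j=e^{S_j/\ep}\xi_j^\ep$ of (\ref{heat}). Applying it to $-T_i(-z)$ and $\eta_i(-z)$, and
reflecting back, we obtain solutions $\chi_i=e^{-T_i/\ep}\eta_i^\ep$ of $\chi_y=-\ep\chi_{xx}$, $\chi_t=\ep^2\chi_{xxx}$.
Positive factors in $\xi_j$ and $\eta_i$ change neither (\ref{PhiI}) nor the condition on $\det C_I$. We absorb them, so that $\xi_j^\ep\to\xi_j$ and
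$\eta_i^\ep\to\eta_i$ in $C^\infty$.

Let $\theta$ have the columns $\theta_j$, and $\chi$ the rows $\chi_i$. The binary Darboux transformation with zero seed
(\cite{DMH19}, Section~2, with the sign of $\Omega$ reversed) states the following. The $N\times N$ matrix of one-forms
\[
 \omega=\ep^{-1}\chi\theta\,dx+(\chi\theta_x-\chi_x\theta)\,dy+\ep\,(\chi\theta_{xx}-\chi_x\theta_x+\chi_{xx}\theta)\,dt
\]
is closed, and if $d\Omega=\omega$, then $\theta\,\Omega^{-1}\chi$ solves (\ref{KPeps}) wherever $\Omega$ is invertible.

Fix $i,j$ and put $w=S_j-T_i$. Then $\ep\,e^{-w/\ep}\omega_{ij}\to C_{ij}\,dw$ in $C^\infty$. Since $w_x\ne0$, we can use $(w,y,t)$ as
coordinates. We integrate $\omega_{ij}$ from a base point on a level set $w=w_*$, with $w_*$ slightly smaller than $w(z_0)$, first within this level set
and then in $w$-direction. Near $z_0$, the first part is exponentially small compared with $e^{w/\ep}$, with all derivatives. The second part is
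\[
 e^{w/\ep}\int_0^{(w-w_*)/\ep}e^{-s}\,c^\ep(w-\ep s,y,t)\,ds\,,\qquad\mbox{where } c^\ep\to C_{ij}\mbox{ in }C^\infty\,.
\]
So $\omega_{ij}$ has a primitive $e^{(S_j-T_i)/\ep}C_{ij}^\ep$ with $C^\ep_{ij}\to C_{ij}$ in $C^\infty$. Adding $\delta_{ij}$ defines $\Omega_{ij}$.

Let $w_i=S_i-T_i$, $\sigma_i=(1+e^{-w_i/\ep})^{-1}$ and $\sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_N)$. Then
\[
 \phi^\ep=\theta\,\Omega^{-1}\chi=H^\ep(z,\sigma)\,,\qquad H^\ep(z,\sigma):=\xi^\ep\,(1-\sigma+\sigma C^\ep)^{-1}\sigma\,\eta^\ep\,.
\]
For arbitrary $\sigma_i\in[0,1]$,
\[
 \det(1-\sigma+\sigma C^\ep)=\sum_I\;\prod_{i\in I}\sigma_i\prod_{i\notin I}(1-\sigma_i)\;\det C_I^\ep\,,\qquad \det C^\ep_\emptyset=1\,,
\]
is a convex combination of the principal minors. On a small box $B$, and for small $\ep$, its real part is therefore bounded below by a positive
constant. Hence $\phi^\ep$ is a smooth solution, and $H^\ep$ converges to a limit $H$ in $C^\infty(B\times[0,1]^N)$. At the corner where
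$\sigma_i=1$ for $i\in I$ and $\sigma_i=0$ otherwise, $H=\Phi_I$.

Since $\nabla w_i=\kappa_i\,(1,p_i+q_i,p_i^2+p_iq_i+q_i^2)$, we can choose $B$ such that the sets $w_i=0$ are transversal walls, with spectral
parameters $p_i,q_i$. Away from them each $\sigma_i$ tends exponentially fast to $0$ or $1$, which gives (T1). Next,
\[
 \nabla\phi^\ep=\nabla_zH^\ep+\sum_i\frac1\ep\,\sigma_i(1-\sigma_i)\,\nabla w_i\;\partial_{\sigma_i}H^\ep\,.
\]
The $i$-th summand is $O(\ep^{-1}e^{-c|x-h_i|/\ep})$ with some $c>0$, which gives (T2). For $(y,t)$ as in (T3), let $z_i=(h_i,y,t)$ and
$x_i^\ep=h_i$. Let $v_i(s)$ be the $s$-derivative of $H(z_i,\sigma)$, where $\sigma_i=(1+e^{-\kappa_is})^{-1}$ and each other $\sigma_j$ has its limit value,
$0$ or $1$. Dominated convergence gives $\int|R^\ep|\,dx\to0$.

It remains to see that $v_i$ is a profile. The functions $\phi^\ep(z_i+\ep z)$ solve (\ref{KPeps}) with $\ep=1$. They converge locally in $C^\infty$ to
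a plane wave with direction $\nu_i$ and derivative $v_i$. So $v_i$ solves (\ref{ode}), and it decays exponentially. Finally,
$\eta_I\xi_I=C_I\,\mathrm{diag}(p_i)-\mathrm{diag}(q_i)\,C_I$ implies $\tr\Phi_I=\sum_{i\in I}\kappa_i$. Thus $\tr X=1$ on every wall.
In particular, $v_i\neq0$.
\end{proof}

\begin{remark}
For a given $K$, one takes columns of the form $(\xi^\intercal,0)^\intercal$ and rows of the form $(\eta K,\eta)$. The construction then stays in the image of
$\iota$, and it yields solutions of (\ref{pKP}). For linear phases and constant $\xi_i,\eta_i$, one can take exponentials for $\theta_j$ and $\chi_i$,
and $C^\ep=C$. This gives pure line solitons as in \cite{DMH19}, and the above verification of (T1)--(T3) then needs no smallness of the box.
For $N\ge3$, (\ref{PhiI}) contains crossings on a background that is in general not constant, namely those of two walls to the right of a third.
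\hfill$\square$
\end{remark}

\begin{example}
Let $z_0=(-2,1,0)$. For the first soliton we take $S_1=g$ from (\ref{g}) and $T_1=-1$, and we write $p=p_1=g_x$. Its wall is given by
$p^2y+2p^3t=1$, $x=-2py-3p^2t$. At $t=0$ this is the parabolic arc $x=-2\sqrt y$. For the second soliton we take $S_2=\vartheta(-1;z-z_0)$ and
$T_2=\vartheta(-2;z-z_0)$, so that $W_2$ is the plane $x-3y+7t=-5$. Choose $\xi_1=(1,p)^\intercal$, $\eta_1=(1,0)$ and $\xi_2^\intercal=\eta_2=(0,1)$.
The principal minors of $C$ are $1/p$, $1$ and $1/p$, so Theorem~\ref{thm:existence} applies. From (\ref{PhiI}) we find
\[
 X_1=\begin{pmatrix}1&0\\p&0\end{pmatrix},\quad
 X_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
 X_1'=\begin{pmatrix}1&0\\\frac{p(p+1)}{p+2}&0\end{pmatrix},\quad
 X_2'=\begin{pmatrix}0&0\\-\frac{p^2}{p+2}&1\end{pmatrix},
\]
in accordance with (\ref{sum1}) and (\ref{alpha}). The straight soliton has a constant polarization on one side of the crossing and a varying one on the other.
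On the latter side, $V_{q_2}=\partial_t+5\partial_y+8\partial_x$ and $\Phi^-=pX_1$. The vector $\zeta=(p+2,p^2)^\intercal$ spans $\ker X_2'$ and satisfies
\[
 V_{q_2}\zeta=(p+2)(3p+4)\,p_x\,(1,2p)^\intercal=A_{q_2}\zeta\,,
\]
as Theorem~\ref{thm:wall} predicts.
\hfill$\square$
\end{example}

\section{Reconstruction of the tropical limit from a crossing line}
\label{sec:recon}
By \emph{crossing data} we mean a smooth curve $\gamma(s)$ through $z_0=\gamma(0)$, together with smooth real functions $p_i>q_i$ and smooth nonzero
projections $X_i$ along it, $i=1,2$. We require that $p_1,q_1,p_2,q_2$ are distinct and that $\nu_i\cdot\dot\gamma=0$. The data are
\emph{non-characteristic} if $\ell(\lambda)\cdot\dot\gamma\neq0$ for each of the four spectral parameters $\lambda$. The vector $V_p$ spans the intersection
of the tangent plane of a wall with the plane normal to $\ell(p)$. So this condition means that $V_{p_i}$ and $V_{q_i}$ are transversal to $\gamma$.

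Non-characteristic data define phases near $z_0$. We determine $s=s(z)$ from $\ell(p_i(s))\cdot(z-\gamma(s))=0$, by the implicit function theorem, and put
\begin{equation}
 S_i(z)=\vartheta\big(p_i(s);z-\gamma(s)\big)+\int_0^s\vartheta\big(p_i(s');\dot\gamma(s')\big)\,ds'\,. \label{Sformula}
\end{equation}
In $dS_i$ the terms with $ds$ cancel. Hence $S_i$ is a phase with $\partial_xS_i=p_i(s(z))$, and every function of $s(z)$ is adapted to it.
We define $T_i$ in the same way from $q_i$. Then $S_i=T_i$ on $\gamma$, because $\nu_i\cdot\dot\gamma=0$.

\begin{theorem}
\label{thm:unique}
Near a point of a non-characteristic crossing line, a tropical limit with two walls is determined by its crossing data and by its values on $U_\emptyset$.
\end{theorem}
\begin{proof}
We begin with the walls. By continuity, (\ref{pq}) holds on all of $W_i$. Each point of $W_i$ near $z_0$ lies on an integral curve of $V_{p_i}$ through
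some $\gamma(s)$. Along this curve $p_i=p_i(s)$, so that the curve stays in the plane through $\gamma(s)$ normal to $\ell(p_i(s))$. Hence
$p_i=\partial_xS_i$ on $W_i$, and likewise $q_i=\partial_xT_i$. Thus $\nabla(S_i-T_i)=\kappa_i\nu_i$ on $W_i$, and therefore $W_i=\{S_i=T_i\}$.

Let $\Psi$ be the difference of two tropical limits with the same data. By (\ref{pdCM}),
\begin{equation}
 |4\Psi_{xt}-3\Psi_{yy}|\le\mathrm{const}\,|\nabla\Psi| \label{wave}
\end{equation}
in every face near $z_0$. The operator on the left is a wave operator, and the walls are spacelike for it, since $4b_i-3a_i^2>0$.
We orient time such that both functions $x-h_i$ increase along causal curves.

On the halves of the walls that border $U_\emptyset$, the two limits have the same $A_p$ and $A_q$, and their polarizations agree on $\gamma$. By (\ref{transport}) and
transversality, the polarizations agree on these halves. By (\ref{shelf}), the two limits then have the same value and the same gradient on the right side of
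these halves. So $\Psi$ is $C^1$ and piecewise smooth on $\{x<h_2\}$, and it vanishes on $U_\emptyset$. The backward light cone of a point of $U_1$ near
$z_0$ stays in $\{x<h_2\}$, and it can be cut off by a spacelike disc contained in $U_\emptyset$. The standard energy estimate for (\ref{wave}) on this truncated
cone gives $\Psi=0$ on $U_1$ near $z_0$. The same holds on $U_2$.

By (\ref{imker}), the two limits have the same $X_1'$ and $X_2'$ on $\gamma$. We have just shown that they agree on the left side of the remaining two halves of the
walls. Using (\ref{transport}) and (\ref{shelf}) again, we see that $\Psi$ is $C^1$ near $z_0$ and vanishes outside $U_{12}$.
A further application of the energy estimate gives $\Psi=0$.
\end{proof}

Since $b_i>0$, the walls move in negative $x$-direction. So $\Phi_\emptyset=0$ describes solitons entering an undisturbed medium.

\begin{theorem}
\label{thm:class}
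Let non-characteristic crossing data of rank one be given, and let $\alpha$ be as in (\ref{alpha}). They belong to a tropical limit near $z_0$ with
$\Phi_\emptyset=0$ if and only if $\alpha(z_0)\neq0$. This limit is unique near $z_0$ and is given by (\ref{PhiI}), with the phases (\ref{Sformula}). If the data are
real and $\alpha(z_0)>0$, it is the limit of real solutions.
\end{theorem}
\begin{proof}
The necessity of $\alpha\ne0$ was noted after (\ref{alpha}), and uniqueness is Theorem~\ref{thm:unique}. For existence, write $X_i=\xi_i\eta_i$ along $\gamma$, with
$\eta_i\xi_i=1$. Extend $\xi_i$ and $\eta_i$ to functions adapted to $S_i$ and $T_i$, respectively. On $\gamma$,
\[
 C_{11}=\kappa_1^{-1}\,,\qquad C_{22}=\kappa_2^{-1}\,,\qquad\det C=\alpha\,\kappa_1^{-1}\kappa_2^{-1}\,.
\]
Let $\alpha(z_0)=|\alpha(z_0)|\,e^{\mathrm i\tau}$ with $|\tau|\le\pi$. We multiply both $\xi_i$ by $e^{-\mathrm i\tau/3}$, which does not change (\ref{PhiI}).
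At $z_0$ the three principal minors now have the arguments $-\tau/3$, $-\tau/3$ and $\tau/3$, hence positive real parts. So Theorem~\ref{thm:existence} applies.
The resulting walls meet in $\gamma$, and there $\Phi_i=\kappa_iX_i$. If $\alpha(z_0)>0$, then $\tau=0$ and real data remain real.
\end{proof}

\section{Conclusions}
\label{sec:concl}
The Yang-Baxter map of the matrix KP equation is not tied to line solitons or to a method of solution. It is a jump condition, and it holds at
the crossings of every tropical limit in the sense of Definition~\ref{def:trop}. Together with the pseudodual chiral model in the faces and the transport equations
on the walls, it determines the limit near a non-characteristic crossing. For rank one solitons entering an undisturbed medium no further law can exist there,
since all crossing data with $\alpha\ne0$ are realized by exact solutions.

Our results are local. We do not claim that given initial data lead to a tropical limit, and we do not follow a wall beyond the point where it ceases to be smooth.
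Theorems~\ref{thm:crossing}, \ref{thm:wall} and~\ref{thm:unique} hold for any rank and any background, whereas existence has been shown for rank one and for the
backgrounds contained in (\ref{PhiI}). Junctions at which walls end, such as Miles resonances, are not covered by Definition~\ref{def:trop}.
It would be interesting to derive the binary operation and the pentagon map of \cite{DMH18} from the same conservation laws.

\end{document}
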